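# The Polyhedron-Hitting Problem Is Decidable Almost Everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Polyhedron-Hitting Problem asks whether the orbit of a point $x$ under a rational matrix $A$ meets a polyhedron $P$. Chonev, Ouaknine and Worrell showed that, from dimension 4 onwards, a decision procedure would compute the approximation types of certain transcendental numbers. We give three results that hold in all dimensions. First, for all rational $A$ and $P$ the problem is decidable for almost every $x$, and the probability that a random point hits $P$ is computable. Second, for almost every choice of the arguments of the eigenvalues, the problem is decidable for all algebraic $x$ and $P$. Third, every rational instance reduces effectively to Diophantine inequalities of Khintchine or Roth type. Consequently a conjecture about these inequalities, whose analogue we prove for almost all arguments, implies that the Polyhedron-Hitting Problem and the Positivity Problem are decidable in full. Unconditional decidability for rational $x$ remains open.

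## 1 Introduction

Let $A$ be a rational $m\times m$ matrix, $x$ a point, and $P$ a rational polyhedron. The **Polyhedron-Hitting Problem** asks whether $A^nx\in P$ for some $n\in\mathbb N$. Kannan and Lipton [11] solved the case in which $P$ is a point. Hyperplanes give the Skolem Problem for linear recurrence sequences, and halfspaces give the complement of the Positivity Problem.

Chonev, Ouaknine and Worrell [5] decided the problem for targets of dimension at most 2, and in ambient dimension 3. They found two obstructions to going further. One is the Skolem Problem, for which preprints of December 2026 give algorithms in all orders [2, 10]. Baccetti [2] also decides Positivity for recurrences without repeated roots. We do not use these results.

The other obstruction comes from repeated eigenvalues, and it still stands. Let $\lambda=e^{i\varphi}\in\mathbb Q(i)$ have infinite order, let $a>0$ be rational, and on $\mathbb C^2=\mathbb R^4$ put
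$$A(u,w)=(\lambda u,\lambda u+\lambda w),\qquad P=\{(u,w):|\mathrm{Im}\,w|\le a\,\mathrm{Re}\,u\}.\tag{1.1}$$
The orbit of $(1,0)$ lies in $P$ at time $n$ exactly when $n|\sin n\varphi|\le a\cos n\varphi$. Deciding such instances would compute $\inf_{n\ge1}n\|n\varphi/2\pi\|$, where $\|\cdot\|$ is the distance to the nearest integer [5]. The same difficulty blocks Positivity at order 6 [20]. We know of no earlier number-theoretic conjecture that has been shown to imply decidability of either problem in general.

This paper gives algorithms with no restriction on the dimension or the Jordan structure. Figure 1 summarises them.

| Matrix | Initial point | Polyhedron | Result |
|---|---|---|---|
| every rational | almost every | every rational | decidable (Corollary 2.3) |
| almost all eigenvalue arguments | every algebraic | every algebraic | decidable (Corollary 2.6) |
| every rational | every rational | every rational | decidable under Conjecture 2.7 (Theorem 2.8) |

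*Figure 1. The first two rows are unconditional. In those rows the algorithm reads approximations to the real parameter and contains one integer constant that depends on it.*

In terms of program verification, the first row concerns a fixed linear loop run on a random input: we can compute the probability that it reaches a given polyhedron. The hard configuration is not perturbed away, since $A$ and $P$ are kept exactly. For (1.1), for instance, almost every initial point hits $P$ infinitely often. This distinguishes the result from algorithms for robust instances [1, 12, 19].

Our proofs draw on several known ideas. The splitting of a linear system into a scaling and a rotation is standard; see [12]. The prototype for Section 3 is Kim's theorem [15] that $\liminf n\|n\theta-\gamma\|=0$ for every irrational $\theta$ and almost every $\gamma$. We combine an overlap estimate in the style of Kaufman [14] with Baker's Theorem. Section 4 is inspired by the preparation theorem and volume asymptotics of [7, 17], and by metric theorems with shifted targets [9, 21]. A conjecture supported by a random model was used for the Skolem Problem by Luca, Ouaknine and Worrell [18].

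Rational points form a null set, so the first two rows decide no new individual rational instance. Removing the conjecture from the third row remains the main open problem.

## 2 Polyhedron-Hitting Problem

Let $\mathbb T$ be the complex unit circle and $\mu$ the Haar probability measure on $\mathbb T^k$. Powers $z^n$ of $z\in\mathbb T^k$ are taken coordinatewise. Polyhedra are closed, and semialgebraic sets are defined with real algebraic coefficients. Appendix A lists the standard facts we use.

A **frame** with $k\ge1$ frequencies consists of:

- a real algebraic matrix $B$ whose eigenvalues are real and nonnegative;
- a homomorphism $R:\mathbb T^k\to GL_m(\mathbb R)$ that commutes with $B$ and whose entries are Laurent polynomials with algebraic coefficients.

Put $A_z=BR(z)$, so that $A_z^n=B^nR(z^n)$. Varying $z$ rotates the eigenvalues and preserves their moduli.

**Lemma 2.1.** *Given a rational matrix $A$, one can compute $L\ge1$, a frame, and multiplicatively independent algebraic numbers $\lambda=(\lambda_1,\dots,\lambda_k)\in\mathbb T^k$ such that $A^L=A_\lambda$.*

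*Proof.* Consider the group generated by the numbers $\nu/|\nu|$, for $\nu$ a nonzero eigenvalue. Its relations are computable. Let $L$ be the order of its torsion subgroup, and let $\lambda$ be a basis of the group of $L$-th powers. Write $(\nu/|\nu|)^L=\prod_i\lambda_i^{e_i(\nu)}$.

Let $R(z)$ act as $\prod_i z_i^{e_i(\nu)}$ on the generalised eigenspace of $\nu$, and trivially on that of $0$. It is real because $e_i(\bar\nu)=-e_i(\nu)$. Put $B=A^LR(\lambda)^{-1}$. If $k=0$, add the frequency $(3+4i)/5$, acting trivially. ∎

The times congruent to $r$ modulo $L$ correspond to the matrix $A^L$ and the polyhedron $\{y:A^ry\in P\}$. We treat these classes separately, and so assume that $A=A_\lambda$. For each constraint $v^Ty\ge c$ of $P$, and for $n\ge m$, we have
$$v^TB^ny-c=\sum_{\rho>0}\rho^nG_\rho(n,y).\tag{2.1}$$
The sum is finite, and each $G_\rho(t,y)$ is polynomial in $t$ and affine in $y$.

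### 2.1 Decidability results

We first fix the matrix and the polyhedron.

**Theorem 2.2.** *Given rational $A$ and $P$, one can compute a semialgebraic set $W\subseteq\mathbb R^m$ with the following properties.*

1. *The orbit of almost every $x\in W$ hits $P$ infinitely often.*
2. *Given rationals $b,\eta>0$, one can compute $N$ such that the points $x\notin W$ with $|x|\le b$ that hit $P$ at some time $n\ge N$ form a set of measure less than $\eta$.*

*Proof.* Averaging an inner product over $\mathbb T^k$ gives algebraic coordinates in which every $R(z)$ is orthogonal. Discard each constraint for which all the $G_\rho$ in (2.1) vanish identically. For the $i$-th remaining constraint, let $G_i$ be the nonzero $G_\rho$ with the largest $\rho$. Put
$$Q(t)=\{y:G_i(t,y)\ge0\text{ for all }i\}.$$

Fix a ball centred at the origin. Beyond a computable value of $n$, the remaining terms of (2.1), divided by the dominant power $\rho^n$, sum to less than $n^{-2}$ in absolute value on this ball. Write $y=R(\lambda^n)x$. The conditions $A^nx\in P$ and $y\in Q(n)$ are then equivalent, unless $|G_i(n,y)|\le n^{-2}$ for some $i$.

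Some coefficient of $G_i(n,\cdot)$ is a nonzero polynomial in $n$. By Lemma B.1(a), the exceptional $x$ have measure $O(n^{-2})$, with a computable constant. This is summable. By the Borel–Cantelli lemma it suffices to prove both assertions for the condition $R(\lambda^n)x\in Q(n)$, which is Theorem 3.1. ∎

**Corollary 2.3.**

*(a) Let $x$ be uniformly distributed in a rational box. Given rational $A$ and $P$, the probability of hitting $P$ can be computed to any precision. It is decidable whether the probability of hitting $P$ infinitely often is $0$, and whether it is $1$.*

*(b) For almost every $x\in\mathbb R^m$ there is an algorithm that, with access to approximations of $x$, decides the Polyhedron-Hitting Problem from $x$ for all rational $A$ and $P$.*

*Proof.* (a) Up to measure $\eta$, the hitting points in the box are those of the semialgebraic set $W\cup\bigcup_{n<N}\{x:A^nx\in P\}$. Up to a null set, the points hitting infinitely often are those of $W$. A semialgebraic set is null exactly when its interior is empty.

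(b) Enumerate the pairs $(A,P)$ by $j\ge1$. For an integer $b$, let $N(j,b)$ be given by Theorem 2.2 with $\eta=2^{-j-b}$. The union over $j$ of the exceptional sets has measure at most $2^{-b}$. So almost every $x$ avoids this union for some $b\ge|x|$, and we build that $b$ into the algorithm.

Almost every $x$ also satisfies assertion 1 for every $j$, and has algebraically independent coordinates. Approximations of $x$ therefore decide its membership in any semialgebraic set. The algorithm accepts if $x\in W$, and otherwise tests the times below $N(j,b)$. ∎

We next fix the initial point. A **moving target** is a tuple of semialgebraic maps $g_i:[1,\infty)\times\mathbb T^{i-1}\to\mathbb T$, for $1\le i\le k$. Write
$$\delta_i(t,z)=|z_i-g_i(t,z_1,\dots,z_{i-1})|.$$
We consider two kinds of inequality in an integer $n\geq 1$:
$$\delta_i(n,z^n)<c\,n^{-a_i}\quad(1\le i\le k),\tag{K}$$
$$\prod_{i=1}^k\delta_i(n,z^n)<n^{-1-\varepsilon}.\tag{R}$$
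The parameters are rational, with $0<c\le1$, $a_i\ge0$, $\sum_i a_i=1$ and $\varepsilon>0$. The following reduction is unconditional and holds for every $z$.

**Theorem 2.4.** *Given a frame, an algebraic point $x$ and an algebraic polyhedron $P$, one can compute $N$ and one of the following:*

1. *a system (K) such that, for all $z$, every solution $n\ge N$ satisfies $A_z^nx\in P$;*
2. *finitely many inequalities (R) such that, for all $z$, every $n\ge N$ with $A_z^nx\in P$ solves one of them.*

*Proof.* Substitute $y=R(z)x$ in the functions $G_\rho$. Discard each constraint for which they all vanish identically in $(t,z)$. For each other constraint let $G_i(t,z)$ be the nonzero one with the largest $\rho$. For $K\in\mathbb N$ put
$$S=\{(t,z):G_i\ge t^{-K}\text{ for all }i\},\qquad E=\{(t,z):|G_i|<t^{-K}\text{ for some }i\}.$$
The other terms of (2.1) are exponentially smaller. Hence, beyond a computable $n$ and uniformly in $z$,
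$$(n,z^n)\in S\ \Longrightarrow\ A_z^nx\in P\ \Longrightarrow\ (n,z^n)\in S\cup E.$$

By Lemma B.1(b), the fibre of $E$ over $t$ has measure $O(t^{-2})$ when $K$ is large. So $E$ satisfies the second alternative of Theorem 4.1. Applying that theorem to $S$, we find that either $S$ satisfies the first alternative or $S\cup E$ satisfies the second.

Given $K$, a threshold for $t$, and the moving targets and parameters, each alternative is a first-order sentence over the reals. Enumerate these data until a true sentence is found. ∎

Call $z$ **typical** if every system (K) has infinitely many solutions and every inequality (R) has finitely many. Section 4.2 proves the following.

**Theorem 2.5.** *Almost every $z\in\mathbb T^k$ is typical. Given an inequality (R) and a rational $\eta>0$, one can compute $N$ such that the $z$ with a solution $n\ge N$ have measure less than $\eta$.*

**Corollary 2.6.** *For almost every $z\in\mathbb T^k$ there is an algorithm that, with access to approximations of $z$, decides whether the orbit of $x$ under $A_z$ hits $P$. It works for all frames with $k$ frequencies and all algebraic $x$ and $P$.*

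*Proof.* The union bound used for Corollary 2.3(b) shows that, for almost every $z$, one integer constant yields computable bounds on the solutions of all inequalities (R). Apply Theorem 2.4. In case 1, accept. In case 2, bound the hitting times and test them. The tests are effective when the coordinates of $z$ are algebraically independent. ∎

**Conjecture 2.7.** *Every tuple $\lambda\in\mathbb T^k$ of multiplicatively independent algebraic numbers is typical.* Effective form: *in addition, a bound on the solutions of (R) is computable from $\lambda$, $g$ and $\varepsilon$.*

The conjecture follows Lang's principle [16] that classical numbers have the approximation properties of almost all numbers. For $k=1$ and $g=1$, it says that $\arg\lambda/2\pi$ has unbounded partial quotients and irrationality exponent 2. For general $k$ and $g_i=1$, the assertion about (R) is the analogue of Schmidt's theorem on algebraic numbers [22]. A sharp ineffective bound of related type has been announced for logarithms of rationals [6]. The formulation with moving targets is ours, and it is unproved.

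**Theorem 2.8.** *Conjecture 2.7 implies that it is decidable whether a rational orbit hits a rational polyhedron infinitely often, and that Ultimate Positivity is decidable in all orders.*

*Its effective form implies decidability, in all dimensions, of the Polyhedron-Hitting Problem, of Positivity, and of reachability from one semialgebraic set to another under a rational matrix.*

*Proof.* Apply Lemma 2.1 and Theorem 2.4, and take $z=\lambda$. There are infinitely many hits in case 1 and finitely many in case 2. In case 2 the effective form bounds them, and the remaining times are tested exactly.

A rational recurrence sequence becomes integer-valued on multiplication by $d^{n+1}$, for a suitable positive integer $d$. Strict inequalities can therefore be made non-strict. This gives the claims about Positivity and Ultimate Positivity. Reachability between semialgebraic sets reduces to point-to-polyhedron reachability [13]. ∎

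### 2.2 Hardness results

Granted the qualitative conjecture, its effective form cannot be avoided.

**Proposition 2.9.** *Assume Conjecture 2.7. The Polyhedron-Hitting Problem is decidable if and only if the effective form holds.*

*Proof.* Theorem 2.8 gives one direction. For the other, multiplication by $\lambda_i$ is a rational linear map of the number field $\mathbb Q(\lambda)$, and a $2\times2$ Jordan block counts $n$. Whether (R) has a solution $n\ge N$ is thus a semialgebraic reachability question for a rational matrix. It reduces to Polyhedron-Hitting as above. Ask this question for $N=1,2,\dots$ until the answer is negative. ∎

## 3 Shrinking Polyhedra

In this section $R$ is orthogonal, $\lambda$ is as in Lemma 2.1, and $Q(t)$ is a polyhedron whose coefficients are polynomials in $t$ over the real algebraic numbers. For $X\subseteq\mathbb R^m$, write $\mathcal RX=\{R(z)y:z\in\mathbb T^k,\ y\in X\}$.

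**Theorem 3.1.** *The conclusions of Theorem 2.2 hold with the condition $A^nx\in P$ replaced by $R(\lambda^n)x\in Q(n)$.*

### 3.1 The limit of the polyhedra

Let $Q_\infty=\{y:\operatorname{dist}(y,Q(t))\to0\text{ as }t\to\infty\}$. This set is closed, convex, semialgebraic and computable.

**Lemma 3.2.**

*(a) Given $b$, one can compute $C$ such that, for $t\ge C$, every $y\in Q(t)$ with $|y|\le b$ is within $C/t$ of $Q_\infty$.*

*(b) Every compact subset of the interior of $Q_\infty$ lies in $Q(t)$ for all large $t$.*

*Proof.* (a) By Cramer's rule, for large $t$ the polytope $Q(t)\cap[-b,b]^m$ is the convex hull of a fixed, possibly empty, list of bounded rational functions of $t$. Each is within $O(1/t)$ of its limit, which lies in $Q_\infty$. So $C$ exists, and it can be found by search.

(b) Enclose an interior point in the interior of a simplex with vertices in $Q_\infty$. Approximating the vertices by points of $Q(t)$ shows that a fixed neighbourhood of the point lies in $Q(t)$ for large $t$. Now use compactness. ∎

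Suppose that the affine hull of $Q_\infty$ is a hyperplane $H=\{\ell=0\}$, where $\ell$ is affine with unit gradient. Use orthogonal coordinates $(y',h)$ with $h=\ell$, and magnify the normal direction:
$$Q'(t)=\{(y',s):(y',s/t)\in Q(t)\}.$$
Lemma 3.2 applies to $Q'$ as well. We distinguish three effectively recognisable cases:

- *thick*: $Q_\infty$ has nonempty interior;
- *critical*: the affine hull of $Q_\infty$ is a hyperplane, and $Q'_\infty$ has nonempty interior;
- *thin*: neither holds.

**Thin case.** Put $W=\emptyset$. Within a fixed ball, $Q(t)$ has volume $O(t^{-2})$, with a computable constant. If $Q_\infty$ is empty or has codimension at least 2, this follows from Lemma 3.2(a). Otherwise that lemma places the magnified set in a bounded region and within $O(1/t)$ of a hyperplane. Its volume is $O(1/t)$, and undoing the magnification divides this by $t$. Since $R(\lambda^n)$ preserves both the ball and volume, summing over $n$ gives assertion 2.

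In the other two cases put $W=\mathcal RQ_\infty$, a closed semialgebraic set. If $|x|\le b$ and $R(\lambda^n)x\in Q(n)$ with $n\ge N\ge C$, then $\operatorname{dist}(x,W)\le C/N$. The semialgebraic sets
$$\{x:|x|\le b,\ 0<\operatorname{dist}(x,W)\le C/N\}$$
decrease to the empty set, and their volumes are computable. This proves assertion 2.

For assertion 1, note that if $F$ is a dense semialgebraic subset of $Q_\infty$, then $W\setminus\mathcal RF$ is null. Indeed, it lies in $\overline{\mathcal RF}\setminus\mathcal RF$.

**Thick case.** Take $F$ to be the interior of $Q_\infty$. By Kronecker's Theorem, for $x\in\mathcal RF$ the points $R(\lambda^n)x$ visit a fixed closed ball in $F$ infinitely often. Lemma 3.2(b) finishes this case.

### 3.2 The critical case

Call $y\in H$ *transversal* if $z\mapsto\ell(R(z)y)$ has nonzero derivative at the identity. The other points of $H$ form an affine subspace. If this subspace is all of $H$, then $H$ is invariant, $W$ is null, and there is nothing to prove.

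Otherwise, take $F$ to be the set of transversal points in the relative interior of $Q_\infty$. By a countable covering argument it suffices to prove the following claim.

> Each $y_0\in F$ has a neighbourhood $U$ in $H$ such that almost every $x\in\mathcal RU$ satisfies $R(\lambda^n)x\in Q(n)$ infinitely often.

Implied constants below may depend on $y_0$, but not on $n$, $N$ or $z$.

**A thin slab inside $Q(n)$.** The set $Q'_\infty$ projects onto $Q_\infty$. Indeed, the point of $Q(t)$ nearest to a given point of $Q_\infty$ is semialgebraic in $t$ and has $\ell=O(1/t)$, so $t\ell$ converges. By convexity, the interior of $Q'_\infty$ projects onto the relative interior of $Q_\infty$. Lemma 3.2(b) now gives a ball $V$ about $y_0$ and constants $s_0$ and $c_0>0$ such that, for large $t$,
$$\{y\in V:|t\ell(y)-s_0|\le2c_0\}\subseteq Q(t).\tag{3.1}$$

Choose a one-parameter subgroup $\zeta(\tau)$ of $\mathbb T^k$ along which $\ell$ has nonzero derivative at $y_0$. After shrinking $V$, the derivative of $\ell(R(\zeta(\tau))y)$ is bounded away from zero for $y\in V$ and small $|\tau|$.

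For a small neighbourhood $U$ of $y_0$ in $H$ and small $h_0>0$, let $\Psi(y,h)$ be the nearby point on the flow line of $y\in U$ at which $\ell=h$. Then $\Psi$ is a diffeomorphism from $U\times(-h_0,h_0)$ onto an open subset of $V$, with Jacobian bounded above and below. For large $n$ put
$$T_n=\Psi\big(U\times\{h:|nh-s_0|\le c_0\}\big).$$
By (3.1), for each fixed $j\in\mathbb Z$ we have $T_n\subseteq Q(n+j)$ when $n$ is large.

**Lemma 3.3.** *There are arbitrarily large $N$ for which*
$$\sum_{N/2<n,n'\le N}\operatorname{vol}\big(R(\lambda^{-n})T_n\cap R(\lambda^{-n'})T_{n'}\big)=O(1).$$

*Proof.* The sets $T_n$ in this range lie in a slab $\Sigma=\{y\in V:|\ell(y)|\le C/N\}$. Put $I(z)=\operatorname{vol}(\Sigma\cap R(z)^{-1}\Sigma)$. It suffices to show that
$$\sum_{0\le j<N}I(\lambda^j)=O(1/N).\tag{3.2}$$

Let $\mathcal S\subsetneq\mathbb T^k$ be the stabiliser of $H$. A basis of the characters trivial on $\mathcal S$ identifies $\mathbb T^k/\mathcal S$ with $\mathbb T^{k'}$, where $k'\ge1$. The image $\lambda'$ of $\lambda$ again has multiplicatively independent algebraic coordinates. Let $d(z)$ be the distance of the image of $z$ from the identity.

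The orbit map embeds the compact manifold $\mathbb T^k/\mathcal S$ smoothly in the space of hyperplanes. So $\ell\circ R(z)$ differs from both $\ell$ and $-\ell$ by $\gg d(z)$ in coefficient norm. As its gradient is a unit vector, its restriction to $H$ has a coefficient of size $\gg d(z)$.

If $y\in\Sigma\cap R(z)^{-1}\Sigma$, then this restriction has absolute value at most $2C/N$ at the projection of $y$ to $H$. Lemma B.1(a) gives
$$I(z)\ll\min\Big(\frac1N,\frac1{N^2d(z)}\Big).\tag{3.3}$$

*Suppose $k'\ge2$.* Lemma B.3, applied to the arguments of two coordinates of $\lambda'$, gives arbitrarily large $N$ with $\sum_{0<j<N}1/d(\lambda^j)=O(N)$. Then (3.3) implies (3.2).

*Suppose $k'=1$.* The subgroup $\zeta$ is not contained in $\mathcal S$. So there is $d_0>0$ such that every $z$ with $d(z)\le d_0$ can be written $\sigma\zeta(\tau)$, with $\sigma\in\mathcal S$ and $|\tau|\asymp d(z)$. We have $\ell\circ R(\sigma)=\pm\ell$. For small $d_0$, our bound on the derivative along $\zeta$ shows that $I(z)=0$ unless $d(z)=O(1/N)$.

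Take $N$ to be a convergent denominator of $\arg\lambda'/2\pi$. The points $(\lambda')^j$, for $0\le j<N$, are separated by $\gg1/N$. Thus only $O(1)$ nonzero terms of (3.2) have $d(\lambda^j)\le d_0$, and each is $O(1/N)$. Every other term is $O(1/N^2)$ by (3.3). ∎

*Proof of the claim.* Suppose that the set $Z$ of points of $\mathcal RU$ with only finitely many hits has positive measure. Put
$$Z'=\bigcup_{j\in\mathbb Z}R(\lambda^j)Z,\qquad Y=\limsup_n R(\lambda^{-n})T_n.$$
Since $T_n\subseteq Q(n+j)$ for large $n$, the sets $Y$ and $Z'$ are disjoint.

The continuous function $z\mapsto\operatorname{vol}(Z'\mathbin\triangle R(z)Z')$ vanishes on the powers of $\lambda$, hence everywhere. By Fubini's Theorem, $Z'$ differs by a null set from
$$Z''=\{x:R(z)x\in Z'\text{ for almost all }z\},$$
which is an $R$-invariant subset of $\mathcal RU$.

Countably many rotations of the image of $\Psi$ cover $\mathcal RU$. So $Z''$ meets that image in positive measure. By invariance, the intersection is $\Psi(U'\times(-h_0,h_0))$, where $U'=Z''\cap U$ has positive measure in $H$. It follows that the sets $E_n=Z''\cap R(\lambda^{-n})T_n$ satisfy $\operatorname{vol}E_n\gg1/n$.

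For the values of $N$ in Lemma 3.3, the Cauchy–Schwarz inequality gives
$$\operatorname{vol}\bigcup_{N/2<n\le N}E_n\ \ge\ \frac{\big(\sum_n\operatorname{vol}E_n\big)^2}{\sum_{n,n'}\operatorname{vol}(E_n\cap E_{n'})}\ \gg\ 1.$$
All these sets lie in one bounded region, so $Y\cap Z''$ has positive measure. This contradicts $Y\cap Z'=\emptyset$. The claim and Theorem 3.1 follow. ∎

## 4 Moving Targets

An *arc of radius $r$*, for $0<r\le1$, is a set $\{z\in\mathbb T:|z-g|<r\}$ with $g\in\mathbb T$. Its measure lies between $r/\pi$ and $r/2$. Write $z_{<i}=(z_1,\dots,z_{i-1})$, and similarly $z_{\le i}$.

By Fubini's Theorem, for any moving target and any $t$, the map
$$z\mapsto\big(z_i/g_i(t,z_{<i})\big)_{1\le i\le k}\tag{4.1}$$
preserves $\mu$. In particular, the set defined by $\delta_i(t,z)<ct^{-a_i}$ for all $i$ has measure $\asymp1/t$.

### 4.1 A dichotomy for semialgebraic families

**Theorem 4.1.** *Let $S\subseteq[1,\infty)\times\mathbb T^k$ be semialgebraic, with fibres $S_t$. One of the following holds.*

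1. *There are a moving target and parameters as in (K) such that, for all large $t$, the fibre $S_t$ contains every $z$ with $\delta_i(t,z)<ct^{-a_i}$ for all $i$.*
2. *There are $\varepsilon>0$ and finitely many moving targets such that, for all large $t$, each $z\in S_t$ satisfies $\prod_i\delta_i(t,z)<t^{-1-\varepsilon}$ for one of them.*

*Proof.* Let $f_k$ be the indicator function of $S$. For $i=k,\dots,1$ define
$$f_{i-1}(t,z_{<i})=\sup_J\Big(\operatorname{radius}(J)\cdot\inf_{z_i\in J}f_i(t,z_{\le i})\Big),$$
where $J$ ranges over arcs. These are semialgebraic functions with values in $[0,1]$. Either $f_0(t)=0$ for large $t$, or $f_0(t)\asymp t^{-\kappa}$ for a rational $\kappa\ge0$.

*Suppose $f_0$ is eventually zero, or $\kappa>1$.* By uniform monotonicity, there are finitely many semialgebraic maps $g_{i,j}(t,z_{<i})\in\mathbb T$, including the constants $\pm1$, such that $f_i$ is monotone in $z_i$ between consecutive values of these maps.

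Let $d_i=\min_j|z_i-g_{i,j}(t,z_{<i})|$. If $d_i>0$, then on one side of $z_i$ there is an arc of radius $d_i/4$ on which $f_i$ is at least $f_i(t,z_{\le i})$. Therefore
$$f_{i-1}(t,z_{<i})\ge\tfrac14d_i\,f_i(t,z_{\le i}),$$
and this also holds when $d_i=0$. For $z\in S_t$ we obtain $\prod_id_i\le4^kf_0(t)$. The finitely many tuples $(g_{1,j_1},\dots,g_{k,j_k})$ give alternative 2.

*Suppose $\kappa\le1$.* By downward induction on $i$, we construct semialgebraic centres $g_j(t,z_{<j})$ and radii $r_j(t,z_{\le i})\in(0,1]$, for $j>i$. Wherever $f_i(t,z_{\le i})>0$, they satisfy:

- $\prod_{j>i}r_j\ge f_i/C_i$, for a constant $C_i$;
- every extension of $z_{\le i}$ with $|z_j-g_j|<r_j$ for all $j>i$ lies in $S_t$.

For $i=k$ there is nothing to construct. For the step from $i$ to $i-1$, choose an arc $J$ of radius $r$ with $r\inf_Jf_i\ge f_{i-1}/2$. Apply Lemma B.2 successively to $r_{i+1},\dots,r_k$, as functions of $z_i$. We get an arc $J'\subseteq J$ of radius at least $r/C$ on which each of them varies by a factor at most $C$. The constant $C$ does not depend on $(t,z_{<i})$.

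Let $g_i$ and $r_i$ be the centre and radius of $J'$, chosen semialgebraically. Replace each $r_j$ with $j>i$ by its infimum over $J'$. Both properties are preserved, with a larger constant.

At $i=0$ the radii depend only on $t$. Hence $r_j(t)\asymp t^{-a_j}$ for rationals $a_j\ge0$ with $\sum_ja_j\le\kappa\le1$. Increase $a_1$ until the sum is $1$, take $c$ small, and extend the centres by $1$ where they are undefined. This gives alternative 1. ∎

### 4.2 Almost all frequencies are typical

*Proof of Theorem 2.5.* There are countably many inequalities, so we treat them one at a time.

**Type (R).** Put $s=(1+\varepsilon/2)/(1+\varepsilon)<1$. Both $z\mapsto z^n$ and (4.1) preserve $\mu$. By Markov's inequality, the set of $z$ for which $n$ solves (R) has measure at most
$$n^{-1-\varepsilon/2}\Big(\int_{\mathbb T}|z-1|^{-s}\,d\mu\Big)^k\le(1-s)^{-k}n^{-1-\varepsilon/2}.$$
This is effectively summable, which proves both assertions about (R).

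**Type (K).** Let $\chi_n$ be the indicator function of $\{z:\delta_i(n,z)<cn^{-a_i}\text{ for all }i\}$. Its mean is $\beta_n\asymp1/n$. We show that almost every $z$ has infinitely many *prime* solutions.

By uniform finiteness, these sets meet each coordinate circle in a bounded number of connected pieces. Let $M_q$ be the operator that averages over multiplication by the $q$-torsion points of $\mathbb T^k$. Replacing one coordinate average at a time by an integral gives
$$\|M_q\chi_n-\beta_n\|_\infty=O(1/q)$$
uniformly in $n$. Also $\|M_q\chi_n-\beta_n\|_2\le\sqrt{\beta_n}$.

Put $X_p(z)=\chi_p(z^p)$. For primes $p<q$, Parseval's identity gives
$$\operatorname{Cov}(X_p,X_q)=\sum_{\xi\in\mathbb Z^k\setminus\{0\}}\widehat{\chi_p}(q\xi)\,\overline{\widehat{\chi_q}(p\xi)}.$$
The Cauchy–Schwarz inequality then yields
$$|\operatorname{Cov}(X_p,X_q)|\le\|M_q\chi_p-\beta_p\|_2\,\|M_p\chi_q-\beta_q\|_2\ll\frac1q\min\Big(\frac1p,\frac1{\sqrt q}\Big).$$

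Let $\Lambda_N=\sum_{p\le N}1/p$, and sum over primes $p<q\le N$. The pairs with $q\le p^3$ contribute $O(\Lambda_N)$, because $\sum_{p<q\le p^3}1/q=O(1)$ by Mertens' Theorem. The other pairs contribute $O(\sum_qq^{1/3}q^{-3/2})=O(1)$.

So $\sum_{p\le N}X_p$ has mean $\asymp\Lambda_N$ and variance $O(\Lambda_N)$. Since $\Lambda_N\to\infty$, Chebyshev's inequality shows that $\sum_pX_p$ is infinite almost everywhere. ∎

## A Preliminaries

### A.1 Semialgebraic sets

We use the following facts; see [8].

- The first-order theory of the reals is decidable and has effective quantifier elimination.
- The fibres of a semialgebraic family have boundedly many connected components. A semialgebraic family of functions of one variable is monotone between boundedly many semialgebraic break points.
- A semialgebraic family of nonempty sets has a semialgebraic choice function.
- A positive semialgebraic function of $t$ is asymptotic to $ct^a$, with $c>0$ and $a$ rational.
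- If $X\subseteq\mathbb R^m$ is semialgebraic, then $\overline X\setminus X$ and the boundary of $X$ are null. Inner and outer grid approximations therefore compute the volume of a bounded semialgebraic set.

### A.2 Number theory

The multiplicative relations among given algebraic numbers are computable [23]. If the coordinates of $\lambda\in\mathbb T^k$ are multiplicatively independent, then every tail of $(\lambda^n)$ is dense in $\mathbb T^k$ (Kronecker).

**Theorem A.1** (Baker; see [3]). *Let $e^{2\pi i\theta_1}$ and $e^{2\pi i\theta_2}$ be multiplicatively independent algebraic numbers, with $\theta_1,\theta_2$ real. There are $c>0$ and $C\ge2$ such that every nonzero $(m_0,m_1,m_2)\in\mathbb Z^3$ satisfies*
$$|m_0+m_1\theta_1+m_2\theta_2|\ge c\max(1,|m_1|,|m_2|)^{-C}.$$

**Theorem A.2** (Blichfeldt [4]). *If a convex body $K\subseteq\mathbb R^d$ contains $d+1$ affinely independent points of a lattice of covolume $\Delta$, then it contains $O_d(\operatorname{vol}K/\Delta)$ points of that lattice.*

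## B Technical lemmas

**Lemma B.1.**

*(a) Suppose that an affine function $\phi$ on $\mathbb R^d$ has a coefficient, possibly the constant one, of absolute value at least $c$. Then $\{y:|y|\le b,\ |\phi(y)|\le\delta\}$ has volume $O_{b,d}(\delta/c)$, with a computable constant.*

*(b) Let $G(t,z)\ne0$ be polynomial in $t$ and Laurent in $z$, with complex coefficients. There is $\alpha>0$ such that $\mu\{z:|G(t,z)|<\delta\}=O(\delta^\alpha)$, uniformly for large $t$.*

*Proof.* (a) If the gradient has norm at least $c/(2b+2)$, the set lies in a slab of width $O_b(\delta/c)$. Otherwise $|\phi|\ge c/2$ on the ball, so the set is empty unless $\delta\ge c/2$.

(b) We use induction on $k$. For $k=0$, the function $|G(t)|$ is eventually bounded below by a positive constant. In general, clear negative powers of $z_k$. Let $D$ be the degree in $z_k$ and $G'(t,z_{<k})$ the leading coefficient. If $D=0$, apply the induction hypothesis. Otherwise $|G|<\delta$ forces either $|G'|<\sqrt\delta$, or $z_k$ to be within $\delta^{1/(2D)}$ of one of $D$ roots. Induction and Fubini's Theorem finish the proof. ∎

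**Lemma B.2.** *For a semialgebraic family of positive functions on arcs, there is $C$ with the following property. Each arc of the family, of radius $r$, contains an arc of radius $r/C$ on which its function varies by a factor at most $C$.*

*Proof.* Parametrise the arcs by $y\in(-1,1)$, using $g(1+i\tau y)/(1-i\tau y)$ with suitable $g$ and $\tau$. This has bounded distortion. All bounds below are uniform in the family.

Each function $\phi$ satisfies a nontrivial relation $\sum_{l\le D}p_l(y)\phi(y)^l=0$, where $D$ and the degrees of the $p_l$ are bounded. Outside boundedly many points, the largest term is nonzero and is at most $D$ times some other term. So $\phi(y)$ is within a factor $D$ of $|p_l(y)/p_{l'}(y)|^{1/(l'-l)}$ for some $l<l'$.

By uniform finiteness, a single pair $(l,l')$ works on an interval whose length is bounded below. That interval has a subinterval of length $\delta\gg1$ at distance at least $\delta$ from all complex roots of $p_lp_{l'}$. On the subinterval each linear factor varies in modulus by a factor at most $2$, so $\phi$ varies by a bounded factor. ∎

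**Lemma B.3.** *Let $\theta=(\theta_1,\theta_2)$ be as in Theorem A.1, and put $\|j\theta\|=\max_i\|j\theta_i\|$. There are arbitrarily large $N$ with $\sum_{0<j<N}1/\|j\theta\|=O(N)$.*

*Proof.* Consider the lattice of covolume one
$$\Gamma=\{(j,\ j\theta_1-p_1,\ j\theta_2-p_2):j,p_1,p_2\in\mathbb Z\}.$$
The cross product $w=(w_0,w_1,w_2)$ of two independent vectors of $\Gamma$ is a nonzero vector of the dual lattice. It therefore has the form $(m_0+m_1\theta_1+m_2\theta_2,\,-m_1,\,-m_2)$, and Theorem A.1 gives
$$|w_0|\gg\max(1,|w_1|,|w_2|)^{-C}.\tag{B.1}$$

Choose a large $N$ with $\|N\theta\|<s_0$, where $s_0=\min_{0<j<N}\|j\theta\|$. There are infinitely many such $N$. The lattice vectors realising $s_0$ and $\|N\theta\|$ are independent. Their cross product has $|w_0|\le2s_0^2$ and $|w_1|,|w_2|\le2Ns_0$. Since $s_0\to0$, (B.1) implies
$$1/s_0\ll N^{C/(C+2)}.$$

For $s_0\le s\le1/2$, let $M(s)$ count the $j$ with $0<j<N$ and $\|j\theta\|\le s$. Consider the dimension of the span of the points of $\Gamma$ in the box $[-(N-1),N-1]\times[-s,s]^2$.

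*Dimension 1.* The points are multiples of one vector, so $M(s)\le s/s_0$.

*Dimension 2.* Let $w$ be the cross product of a basis of the lattice in that plane. Apply Theorem A.2 to its nondegenerate projections onto the coordinate planes. This gives $M(s)|w_0|\ll s^2$ and $M(s)|w_i|\ll Ns$ for $i=1,2$. By (B.1),
$$s^2\gg\max(1,Ns/M(s))^{-C}.$$
Either $s\gg1$ or $Ns/M(s)\gg s^{-2/C}$. In both cases $M(s)\ll Ns^{1+2/C}$.

*Dimension 3.* Theorem A.2 gives $M(s)\ll Ns^2\le Ns^{1+2/C}$.

Summing over the $O(\log N)$ values $s=2^{-l}\in[s_0,1/2]$, we conclude that
$$\sum_{0<j<N}\frac1{\|j\theta\|}\le\sum_s\frac{2M(s)}s\ll\frac{\log N}{s_0}+N\sum_ss^{2/C}\ll N.\qquad∎$$
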